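\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}

\title[The boundary for ninth variation characters]{The Edrei--Voiculescu theorem for ninth variation characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

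\begin{document}

\begin{abstract}
The characters of the infinite-dimensional symplectic and orthogonal groups are classified by the extreme coherent systems for the branching of classical group characters. We solve this classification problem for the ninth variation: the generalised Schur functions built from the orthogonal polynomials of an arbitrary compactly supported weight. The extreme systems are the expansions of products $F(x_1)\dotsm F(x_N)$, where $F$ has Edrei's form, and the weight enters only through an explicit condition on the zeros of $F$. Isolated points of the support can produce strata of the boundary that have no analogue for classical groups. The main tool is a correlation inequality for non-intersecting paths, which takes the place of the explicit formulas available for Jacobi weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $f_0,f_1,\dotsc$ be monic polynomials with $\deg f_n=n$, and let $\Y_N$ be the set of partitions with at most $N$ parts. For $\lambda\in\Y_N$ put
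\[
 s_\lambda(x_1,\dotsc,x_N)=\frac{\det[f_{\lambda_j+N-j}(x_i)]_{i,j=1}^N}{\V(x_1,\dotsc,x_N)},
 \qquad \V(x_1,\dotsc,x_N)=\prod_{i<j}(x_i-x_j).
\]
These \emph{generalised Schur functions} are a form of Macdonald's ninth variation~\cite{Mac}. Sergeev and Veselov~\cite{SV} studied them when the $f_n$ obey a three-term recurrence. Goltsblat~\cite{Gol} showed that the Cauchy, dual Cauchy and Littlewood identities of types A--D survive for every sequence $(f_n)$. Thus much of the algebra of classical characters does not depend on the sequence. We ask whether the same is true of their theory as $N\to\infty$.

Let $w$ be a probability measure whose support is an infinite compact subset of $(-\infty,0]$, and let $f_n$ be its monic orthogonal polynomials. For example, take the Jacobi weight $|x|^a(4+x)^b$ on $[-4,0]$ and write $x=z+z^{-1}-2$. For $(a,b)=(\frac12,\frac12)$, $(\frac12,-\frac12)$, $(-\frac12,-\frac12)$ the $s_\lambda$ are, up to constant factors, the characters of $\mathrm{Sp}(2N)$, $\mathrm{SO}(2N+1)$, $\mathrm{O}(2N)$, and $x=0$ corresponds to the unit of the group.

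For any $w$, set $S_\lambda=s_\lambda/s_\lambda(0,\dotsc,0)$ and define $\Lambda$ by
\begin{equation}\label{eq:link}
 S_\lambda(x_1,\dotsc,x_{N-1},0)=\sum_{\mu\in\Y_{N-1}}\Lambda(\lambda,\mu)\,S_\mu(x_1,\dotsc,x_{N-1}).
\end{equation}
The matrix $\Lambda$ is stochastic. A \emph{coherent system} is a sequence of probability measures $M_N$ on $\Y_N$ with $M_N\Lambda=M_{N-1}$. The set of extreme coherent systems is called the \emph{boundary}. In the group cases it is the set of indecomposable characters of the infinite-dimensional group.

The known boundaries are described by the class $\cE$ of functions
\begin{equation}\label{eq:edrei}
 F(x)=e^{\gamma x}\prod_{i\ge1}\frac{1+\beta_ix}{1-\alpha_ix},
\end{equation}
where $\alpha_1\ge\alpha_2\ge\dotsb\ge0$, $\beta_1\ge\beta_2\ge\dotsb\ge0$, $\gamma\ge0$ and $\sum(\alpha_i+\beta_i)<\infty$. This class comes from the theory of totally positive sequences~\cite{ASW,Edr,Tho}. Its two-sided version gives the characters of $\mathrm U(\infty)$~\cite{Voi,VK}; see \cite{OO98,BO,GP} for later proofs. The symplectic and orthogonal groups were treated by Boyer~\cite{Boy}. Okounkov and Olshanski~\cite{OO06} treated the Jacobi weights with $a\ge b\ge-\frac12$, together with their Heckman--Opdam deformation; see also \cite{Ols23}.

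Assiotis~\cite{Ass} attached branching graphs of this kind to general birth and death chains and constructed multiplicative coherent systems on them. As far as we know, the boundary has not been determined for a general weight. The proofs cited above rely on a group, a differential operator, a binomial formula or a contour integral, and none of these is available in general. (The $q$-deformations of \cite{Gor,CG} are a different problem, in which the point of evaluation moves with $N$.)

\subsection{Results}
Our main result describes the boundary for every weight function, and for many singular measures as well.

\begin{theorem}\label{thm:main}
Suppose that $w$ has a nonzero absolutely continuous part, or that $0$ is not an accumulation point of $\supp w$. Then the extreme coherent systems are in bijection with the functions $F\in\cE$ such that
\begin{equation}\tag{V}\label{eq:V}
 F\text{ vanishes at every point of $\supp w$ lying to the left of a zero of $F$.}
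\end{equation}
The system $M^F$ attached to $F$ is given by the orthogonal expansions
\begin{equation}\label{eq:expansion}
 F(x_1)\dotsm F(x_N)=\sum_{\lambda\in\Y_N}M^F_N(\lambda)\,S_\lambda(x_1,\dotsc,x_N)
 \quad\text{in }L^2(\V^2w^{\otimes N}).
\end{equation}
\end{theorem}

\begin{example}
If the leftmost point $-\ell$ of $\supp w$ is not isolated, then \eqref{eq:V} says that $\beta_1\le1/\ell$. So the boundary depends on $w$ only through $\ell$. For $\ell=4$ we recover the known answer for the classical groups and the Jacobi weights.

If $\supp w=\{-5\}\cup[-4,0]$, a new stratum appears: either $\beta_1\le\frac15$, or $\beta_1\le\frac14$ and some $\beta_i$ equals $\frac15$.
\end{example}

We deduce Theorem~\ref{thm:main} from a statement that needs no orthogonality. Take bounded sequences $p_n>0$ and $q_n\ge0$, $n\ge0$, with $q_0=0$. Define $f_0=1$ and
\begin{equation}\label{eq:rec}
 xf_n=f_{n+1}-b_nf_n+a_nf_{n-1},\qquad b_n=p_n+q_n,\quad a_n=p_{n-1}q_n.
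\end{equation}
Every $w$ as above gives such a recurrence, while $q_n\equiv0$ gives the factorial Schur functions. We impose a non-degeneracy condition \eqref{eq:H}, stated in Section~\ref{sec:branching}. It holds under the hypotheses of Theorem~\ref{thm:main}, and also whenever $\inf p_n>0$. The coefficients $M^F_N(\lambda)$ of \eqref{eq:expansion} still make sense, see Section~\ref{sec:expand}.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:H}. The extreme coherent systems for \eqref{eq:rec} are exactly those $M^F$, $F\in\cE$, that are nonnegative. Distinct functions $F$ give distinct systems.
\end{theorem}

Some condition of this kind is necessary, see Remark~\ref{rem:fail}.

The central difficulty is to show that an extreme system is multiplicative. In Section~\ref{sec:moments} we prove an inequality that bounds the Taylor coefficients of $S_\lambda$ by the probability that a low level of the branching process is small. The idea of applying inequalities of Brunn--Minkowski type to such problems is due to Okounkov~\cite{Oko}; ours comes from the four functions theorem~\cite{AD}. It supplies the integrability needed for a de Finetti argument in Section~\ref{sec:mult}. The Edrei--Thoma theorem, which we use and do not reprove, then identifies the Taylor series of $F$. In Sections~\ref{sec:tp} and~\ref{sec:op} we adapt the method of Aissen, Schoenberg and Whitney~\cite{ASW} to recover the system from this series and to obtain~\eqref{eq:V}.

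We do not treat unbounded supports, nor sequences without a three-term recurrence, such as those behind the factorial characters of Foley and King~\cite{FK}. We also do not decide whether every limit of a sequence $S_{\lambda(N)}$ is extreme.

\section{Branching rule}\label{sec:branching}

In this section we express $S_\lambda$ as an average of products of real-rooted polynomials.

\subsection{The recurrence}
Fix a recurrence \eqref{eq:rec} and put $L=2\sup b_n$. By induction $f_n(0)=p_0\dotsm p_{n-1}$. The polynomials $Q_n=f_n/f_n(0)$ satisfy
\begin{equation}\label{eq:Q}
 xQ_n=p_n(Q_{n+1}-Q_n)+q_n(Q_{n-1}-Q_n).
\end{equation}
Let $J(y)$ be the tridiagonal matrix with entries
\[
 J_{n,n-1}=a_n,\qquad J_{n,n}=y+b_n,\qquad J_{n,n+1}=1.
\]
For a finite interval $B\subset\mathbb Z_{\ge0}$ let $\Delta_B(y)$ be its principal minor on $B$. Note that $\Delta_{[0,n-1]}=f_n$.

\begin{lemma}\label{lem:blocks}
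We have $\Delta_B(0)\ge\prod_{n\in B}p_n$, and all zeros of $\Delta_B$ lie in $[-L,0)$.
\end{lemma}

\begin{proof}
Induction on $n'$ gives $\Delta_{[n,n']}(0)=\sum_{k=n}^{n'+1}q_n\dotsm q_{k-1}\,p_k\dotsm p_{n'}$, whence the inequality. The minor depends only on the diagonal and on the products of opposite off-diagonal entries. Replacing these entries by $\sqrt{a_n}$ turns the block of $J(0)$ into a symmetric matrix with positive leading minors, so its eigenvalues are positive. Replacing them by $p_n$ above the diagonal and $q_n$ below gives row sums at most $L$, so the eigenvalues are at most $L$.
\end{proof}

Our non-degeneracy condition is
\begin{equation}\tag{H}\label{eq:H}
 \inf_{|B|=d}\Delta_B(0)>0\qquad\text{for every }d\ge1.
\end{equation}
By Lemma~\ref{lem:blocks} it holds if $\inf p_n>0$.

\begin{lemma}\label{lem:H}
Let $w$ have infinite compact support in $(-\infty,0]$. Its monic orthogonal polynomials satisfy a recurrence \eqref{eq:rec} with $a_n>0$ for $n\ge1$, and $\supp w\subset[-L,0]$. The hypotheses of Theorem~\ref{thm:main} imply \eqref{eq:H}.
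\end{lemma}

\begin{proof}
The zeros of $f_n$ are negative, so $f_n(0)>0$. Starting from the usual recurrence, put $p_n=f_{n+1}(0)/f_n(0)$, $q_0=0$ and $q_n=a_n/p_{n-1}$. Evaluation at $0$ gives $b_n=p_n+q_n$, and $b_n$ is bounded because the support is. Every point of the support is a limit of zeros of the $f_n$, so $\supp w\subset[-L,0]$.

If $w$ has an absolutely continuous part, then $\inf_{n\ge1}a_n>0$ by Dombrowski's theorem~\cite{Dom}. Hence $p_{n-1}\ge a_n/L$ is bounded below.

Suppose that \eqref{eq:H} fails for some $d$. Then there are intervals $B$ of length $d$, escaping to infinity, for which the smallest eigenvalue of the block of $J(0)$ tends to $0$. This block is similar to the compression of multiplication by $-x$ to $\operatorname{span}(f_n:n\in B)$. We obtain unit vectors $g_B\in L^2(w)$ that tend weakly to $0$ and satisfy $\int|x|g_B^2\,dw\to0$. So $0$ is an accumulation point of the support.
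\end{proof}

\subsection{Removing one variable}
For $\lambda\in\Y_N$ put $h^N_j(\lambda)=N-1+j-\lambda'_j$, where $\lambda'$ is the conjugate partition.

\begin{proposition}\label{prop:branch}
Let $\lambda\in\Y_N$ and $m\ge\lambda_1$. Then
\[
 s_\lambda(x_1,\dotsc,x_{N-1},y)=\sum_{\mu\subset(m^{N-1})}s_{\lambda/\mu}(y)\,s_\mu(x_1,\dotsc,x_{N-1}),
\]
where $s_{\lambda/\mu}(y)$ is the minor of $J(y)$ with rows $h^{N-1}_j(\mu)$ and columns $h^N_j(\lambda)$, $1\le j\le m$.
\end{proposition}

\begin{proof}
Put $g_n=(-1)^nf_n$. By \eqref{eq:rec}, $(y-z)g_n(z)=\sum_kJ_{nk}(y)g_k(z)$. The dual Cauchy identity \cite[Proposition~2.5]{Gol} can be written as
\[
 \V(z_1,\dotsc,z_m)\prod_{i=1}^N\prod_{j=1}^m(x_i-z_j)
 =\pm\sum_{\lambda\subset(m^N)}s_\lambda(x_1,\dotsc,x_N)\det\big[g_{h^N_j(\lambda)}(z_i)\big]_{i,j=1}^m,
\]
with a sign depending only on $m$. For $x_N=y$ the left side is $\prod_j(y-z_j)$ times the same expression with $N-1$ in place of $N$. Expand this product by the Cauchy--Binet formula and compare the coefficients of the determinants, which are linearly independent.
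\end{proof}

Consider a minor of a tridiagonal matrix. If its $j$-th row index and $j$-th column index differ, then it is the product of the $j$-th diagonal entry and the two minors before and after that entry. Therefore $s_{\lambda/\mu}=0$ unless $\lambda'_j-\mu'_j\in\{0,1,2\}$ for all $j$. In that case $s_{\lambda/\mu}(y)$ is a product of polynomials $\Delta_B(y)$ and of one factor $a_n$ for each $j$ with $\lambda'_j-\mu'_j=2$.

In particular $s_{\lambda/\mu}(0)\ge0$, with strict inequality for $\mu=(\lambda_1,\dotsc,\lambda_{N-1})$. By induction $s_\lambda(0,\dotsc,0)>0$, and the matrix $\Lambda$ of \eqref{eq:link} is stochastic.

Let $\Prob_\lambda$ and $\E_\lambda$ refer to the Markov chain $\lambda=\lambda^{(N)},\lambda^{(N-1)},\dotsc,\lambda^{(0)}=\varnothing$ with transition matrix $\Lambda$. We identify $\lambda^{(1)}$ with a nonnegative integer. Define random polynomials
\[
 \Pi_K(y)=\frac{s_{\lambda^{(K)}/\lambda^{(K-1)}}(y)}{s_{\lambda^{(K)}/\lambda^{(K-1)}}(0)}=\sum_{j\ge0}X_{K,j}\,y^j .
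\]
Thus $\Pi_1=Q_{\lambda^{(1)}}$. Each $\Pi_K$ is a product of factors $1+y/z$ with $0<z\le L$. Under \eqref{eq:H}, for every $d$ there is $\varepsilon_d>0$ such that all these $z$ exceed $\varepsilon_d$ whenever $\deg\Pi_K\le d$. Iterating Proposition~\ref{prop:branch} gives, for $0\le K\le N$,
\begin{equation}\label{eq:average}
 S_\lambda(x_1,\dotsc,x_N)=\E_\lambda\big[S_{\lambda^{(K)}}(x_1,\dotsc,x_K)\,\Pi_{K+1}(x_{K+1})\dotsm\Pi_N(x_N)\big].
\end{equation}

\subsection{Coherent systems}
We use the following standard facts, see \cite{Dyn} and \cite[Section~9]{Ols03}. A coherent system is the sequence of marginals of a unique Markov chain $(\lambda^{(N)})_{N\ge0}$ whose backward transition matrix is $\Lambda$; we write $\Prob$ and $\E$ for its law and expectation. The system is extreme if and only if the tail $\sigma$-algebra of this chain is trivial. Every coherent system is the barycentre of a probability measure on the extreme ones.

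For an extreme system and an integrable $Y$ depending on finitely many levels, the backward martingale theorem gives
\begin{equation}\label{eq:ergodic}
 \E_{\lambda^{(N)}}[Y]\longrightarrow\E[Y]\qquad\text{almost surely as }N\to\infty.
\end{equation}

\section{Moments}\label{sec:moments}

Here we show that all Taylor coefficients attached to an extreme system are finite. This is false for coherent systems in general, and it does not require \eqref{eq:H}.

\subsection{Lattice paths}
Write $Q_n(x)=\sum_kG_{n,k}x^k$. Consider the directed graph with vertices $(v,h)\in\mathbb Z^2$, where $v\ge0$ and $v\equiv h\pmod2$, in which each vertex emits a horizontal edge $(2,0)$ and a diagonal edge $(1,1)$. The weights of these edges are
\[
 \begin{array}{c|cc}
  &\text{horizontal}&\text{diagonal}\\\hline
  v=2n&1&1/p_n\\
  v=2n-1&q_n/p_n&1
 \end{array}
\]
The graph is planar, and it is invariant under the vertical shift by $2$.

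By \eqref{eq:Q}, $p_n(Q_{n+1}-Q_n)=q_n(Q_n-Q_{n-1})+xQ_n$. So, by induction on the abscissa, the paths from $(0,0)$ to $(2n,2k)$ have total weight $G_{n,k}$, and those to $(2n+1,2k-1)$ have total weight $G_{n+1,k}-G_{n,k}$. In particular $G_{n,k}$ is nonnegative and nondecreasing in $n$.

Let $R_{n,m}$ be the total weight of the paths from $(2m,0)$ to $(2n,2)$ that begin with a diagonal edge. Then $G_{n,k}=\sum_mR_{n,m}G_{m,k-1}$ for $k\ge1$, that is,
\begin{equation}\label{eq:R}
 Q_n(x)-1=x\sum_mR_{n,m}Q_m(x).
\end{equation}

For $\lambda\in\Y_N$ put $l_i=\lambda_i+N-i$ and $Z_\lambda=\det[G_{l_i,N-j}]_{i,j=1}^N$. With $\mathsf s_\kappa$ denoting the ordinary Schur polynomials,
\begin{equation}\label{eq:taylor}
 S_\lambda=\frac{\det[Q_{l_j}(x_i)]}{Z_\lambda\V}
 =\sum_{\kappa\in\Y_N}\frac{\det[G_{l_i,\kappa_j+N-j}]}{Z_\lambda}\,\mathsf s_\kappa .
\end{equation}
By the Lindstr\"om--Gessel--Viennot lemma, $\det[G_{l_i,k_j}]$ with $k_1>\dotsb>k_N$ is the total weight of the families of disjoint paths from $(0,-2k_i)$ to $(2l_i,0)$. Hence all coefficients in \eqref{eq:taylor} are nonnegative. We denote the coefficient of $\mathsf s_{(j)}$ by
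\[
 \varphi_j(\lambda)=[x^j]\,S_\lambda(x,0,\dotsc,0)=\E_\lambda[X_{1,j}].
\]

For $j\ge0$ let $\cF_j$ be the set of families $(P_1,\dotsc,P_N)$ of disjoint paths such that
\begin{itemize}
\item $P_1$ starts at $(0,0)$, and $P_i$ starts at $(0,2(i-1+j))$ for $i\ge2$;
\item $P_i$ ends at $(2l_i,2(N-1+j))$ for all $i$.
\end{itemize}
Writing $W$ for total weight, we have $W(\cF_0)=Z_\lambda$ and $W(\cF_j)=Z_\lambda\varphi_j(\lambda)$.

\begin{lemma}\label{lem:paths}
For $\mu\in\Y_{N-1}$ and $m_j=\mu_j+N-1-j$ we have
\begin{equation}\label{eq:Lambda}
 \Lambda(\lambda,\mu)=\frac{Z_\mu}{Z_\lambda}\det\big[R_{l_i,m_1},\dotsc,R_{l_i,m_{N-1}},1\big]_{i=1}^N.
\end{equation}
Choose a family in $\cF_0$ with probability proportional to its weight. For $i\le K\le N$, let $2(\lambda^{(K)}_i+K-i)$ be the abscissa of the last vertex of $P_i$ at height $2(K-1)$. Then $(\lambda^{(K)})$ has the law $\Prob_\lambda$.
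\end{lemma}

\begin{proof}
Set $x_N=0$ in the first formula of \eqref{eq:taylor} and subtract the resulting row of ones from the other rows. Then \eqref{eq:R} and the Cauchy--Binet formula give \eqref{eq:Lambda}.

Now cut $P_1,\dotsc,P_{N-1}$ at their last vertices of height $2(N-2)$, and suppose that these have abscissas $2m_j$. The lower pieces form an arbitrary element of the set $\cF_0$ attached to $\mu$, of total weight $Z_\mu$. The upper pieces, together with $P_N$, have total weight equal to the determinant in \eqref{eq:Lambda}, again by the Lindstr\"om--Gessel--Viennot lemma. The second claim follows by induction.
\end{proof}

\subsection{A correlation inequality}
We use the four functions theorem~\cite{AD} in the following form. Let $W\ge0$ be a function on a finite distributive lattice with $W(P)W(P')\le W(P\vee P')W(P\wedge P')$. Then $W(A)W(A')\le W(A\vee A')W(A\wedge A')$ for any subsets $A$ and $A'$.

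\begin{proposition}\label{prop:corr}
Let $j\ge1$, $D\ge0$, $N\ge j+2$ and $\lambda\in\Y_N$. Then
\[
 \varphi_j(\lambda)\cdot\Prob_\lambda\big(\lambda^{(j+1)}_1+j\le D\big)\le G_{D,j}.
\]
\end{proposition}

\begin{proof}
Regard a path as the graph of a function. Consider all tuples $(P_1,\dotsc,P_N)$ of paths with heights in $[0,2(N-1+j)]$ such that $P_i$ is defined on $[0,2l_i]$ and $P_i<P_{i+1}$ on $[0,2l_{i+1}]$. Two paths can meet only at vertices or along common edges. So their pointwise maximum and minimum are again paths, and together these use the same multiset of edges. The tuples therefore form a finite distributive lattice, and $W(P)W(P')=W(P\vee P')W(P\wedge P')$.

This lattice contains $\cF_j$ and $\cF_0$. Each endpoint of a path in $\cF_j$ is at least as high as the corresponding endpoint in $\cF_0$. Hence $\cF_j\vee\cF_0\subset\cF_j$ and $\cF_j\wedge\cF_0\subset\cF_0$.

Let $A$ be the set of tuples for which the last vertex of $P_1$ at height $2j$ has abscissa at most $2D$. Raising $P_1$ preserves this property, so $\cF_j\vee(\cF_0\cap A)\subset\cF_j\cap A$. The four functions theorem gives
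\begin{equation}\label{eq:AD}
 W(\cF_j)\,W(\cF_0\cap A)\le W(\cF_j\cap A)\,W(\cF_0).
\end{equation}

By Lemma~\ref{lem:paths}, $W(\cF_0\cap A)=Z_\lambda\,\Prob_\lambda(\lambda^{(j+1)}_1+j\le D)$. To bound $W(\cF_j\cap A)$, cut $P_1$ at its last vertex $(2n,2j)$ of height $2j$. The initial piece cannot meet the other paths, and it contributes $G_{n,j}$. Shift the rest of the family down by $2j$ and join $(0,0)$ to $(2n,0)$ horizontally. We get an arbitrary element of $\cF_0$ with $\lambda^{(1)}=n$. Thus
\[
 W(\cF_j\cap A)=Z_\lambda\sum_{n\le D}G_{n,j}\,\Prob_\lambda(\lambda^{(1)}=n)\le Z_\lambda G_{D,j}.
\]
Substituting into \eqref{eq:AD} proves the claim.
\end{proof}

\begin{corollary}\label{cor:finite}
For an extreme coherent system, all the numbers
\[
 \varphi_j=\E[X_{1,j}]=\sum_nM_1(n)G_{n,j}
\]
are finite.
\end{corollary}

\begin{proof}
We have $\varphi_0=1$. For $j\ge1$ choose $D$ with $\Prob(\lambda^{(j+1)}_1+j\le D)>\frac12$. By \eqref{eq:ergodic} and Proposition~\ref{prop:corr}, almost surely $\varphi_j(\lambda^{(N)})\le2G_{D,j}$ for all large $N$. Also $\Prob_{\lambda^{(N)}}(\lambda^{(1)}=n)\to M_1(n)$ for all $n$. Fatou's lemma gives $\varphi_j\le2G_{D,j}$.
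\end{proof}

\section{Multiplicativity}\label{sec:mult}

Throughout this section we assume \eqref{eq:H} and fix an extreme coherent system. We show that it is determined by $M_1$.

\subsection{The Taylor series}

\begin{proposition}\label{prop:indep}
For all $K,j\ge0$ we have $\E[X_{K+1,j}\mid\lambda^{(0)},\dotsc,\lambda^{(K)}]=\varphi_j$.
\end{proposition}

\begin{proof}
Fix $\mu\in\Y_K$ and write $I=\ind(\lambda^{(K)}=\mu)$. Let $\lambda\in\Y_N$ with $N>K$. By \eqref{eq:average}, the numbers $\E_\lambda[X_{K+1,j}I]$ and $\E_\lambda[X_{N,j}I]$ are the coefficients of $y^jS_\mu(x_1,\dotsc,x_K)$ in
\[
 S_\lambda(x_1,\dotsc,x_K,y,0,\dotsc,0)\quad\text{and}\quad S_\lambda(x_1,\dotsc,x_K,0,\dotsc,0,y).
\]
These polynomials coincide. Averaging over $\lambda$ and using the Markov property, we get
\begin{equation}\label{eq:exchange}
 \E[X_{K+1,j}I]=\E[X_{N,j}I]=\E\big[X_{N,j}\,\Prob_{\lambda^{(N-1)}}(\lambda^{(K)}=\mu)\big].
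\end{equation}
For $K=0$ this shows that $\E[X_{N,j}]=\varphi_j$ for all $N$.

We claim that the variables $X_{N,j}$, $N\ge1$, are uniformly integrable. The variable $X_{N,j}$ is the $j$-th elementary symmetric function of $\deg\Pi_N$ numbers, each at least $1/L$. Therefore
\[
 (j+1)X_{N,j+1}\ge\frac{\deg\Pi_N-j}{L}\,X_{N,j}.
\]
For $d>j$ it follows that
\[
 \E[X_{N,j};\ \deg\Pi_N>d]\le\frac{(j+1)L\,\varphi_{j+1}}{d-j}.
\]
By Corollary~\ref{cor:finite}, this tends to $0$ as $d\to\infty$, uniformly in $N$. On the event $\deg\Pi_N\le d$ we have $X_{N,j}\le\binom dj\varepsilon_d^{-j}$. The claim follows.

The probability on the right of \eqref{eq:exchange} is bounded and tends to $M_K(\mu)$ almost surely. Letting $N\to\infty$ gives $\E[X_{K+1,j}I]=\varphi_jM_K(\mu)$. The Markov property allows us to condition on the lower levels as well.
\end{proof}

Put $F(y)=\sum_j\varphi_jy^j$. The Edrei--Thoma theorem \cite{ASW,Edr,Tho} states that if $\varphi_0=1$ and $\det[\varphi_{\kappa_i-i+j}]\ge0$ for all partitions $\kappa$, then this series is the Taylor series of a function in $\cE$.

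\begin{corollary}\label{cor:edrei}
We have $F\in\cE$.
\end{corollary}

\begin{proof}
By \eqref{eq:average} and Proposition~\ref{prop:indep}, as formal power series,
\[
 \E\big[S_{\lambda^{(K)}}(y_1,\dotsc,y_K)\big]=\E\big[\Pi_1(y_1)\dotsm\Pi_K(y_K)\big]=F(y_1)\dotsm F(y_K).
\]
By \eqref{eq:taylor} the left side has nonnegative Schur coefficients. The coefficient of $\mathsf s_\kappa$ on the right is $\det[\varphi_{\kappa_i-i+j}]$.
\end{proof}

\subsection{A determinantal formula}
The Taylor series does not visibly determine the measures $M_K$, because an expansion in the $Q_n$ need not converge on a connected set containing $\supp w$. We therefore work with formal series $f=\sum_nf[n]\,Q_n$. By \eqref{eq:Q}, multiplication by $x$ acts on them by
\begin{equation}\label{eq:x}
 (xf)[n]=p_{n-1}f[n-1]-b_nf[n]+q_{n+1}f[n+1].
\end{equation}
For a formal series $f$ and $\mu\in\Y_K$ define
\begin{equation}\label{eq:Mf}
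 M^f_K(\mu)=Z_\mu\det\big[(x^{K-i}f)[\mu_j+K-j]\big]_{i,j=1}^K.
\end{equation}
By \eqref{eq:taylor} and the Cauchy--Binet formula, this means that
\[
 \V\cdot\sum_\mu M^f_K(\mu)S_\mu=\det[x_k^{K-i}f(x_k)]_{i,k=1}^K
\]
coefficientwise in the basis $Q_{n_1}(x_1)\dotsm Q_{n_K}(x_K)$.

For $\lambda\in\Y_N$, expand $S_\lambda(x,y_1,\dotsc,y_{N-1})$ in the Schur polynomials $\mathsf s_\kappa(y)$. Let $U^\lambda_r(x)$ be the coefficient of $\mathsf s_{(1^r)}(y)$.

\begin{lemma}\label{lem:det}
For $1\le K\le N$,
\[
 \V(x_1,\dotsc,x_K)\,S_\lambda(x_1,\dotsc,x_K,0,\dotsc,0)
 =\det\Big[\sum_{r=0}^{i-1}(-1)^rx_k^{K-i+r}U^\lambda_r(x_k)\Big]_{i,k=1}^K.
\]
\end{lemma}

\begin{proof}
As a function of $x$, the polynomial $\prod_j(x-y_j)\cdot S_\lambda(x,y)$ lies in the span of $Q_{l_1},\dotsc,Q_{l_N}$. By the Pieri rule, its coefficient of $\mathsf s_{(1^{i-1})}(y)$ is $(-1)^{i-1}g_i(x)$, where
\[
 g_i(x)=\sum_{r=0}^{i-1}(-1)^rx^{N-i+r}U^\lambda_r(x)=x^{N-i}+O(x^{N-i+1}),\qquad1\le i\le N.
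\]
So $g_1,\dotsc,g_N$ is a basis of that span, and $S_\lambda=\det[g_i(x_k)]/\V$, since both sides equal $1$ at the origin.

Let $x_{K+1},\dotsc,x_N\to0$. The last $N-K$ columns are replaced by the Taylor coefficients of orders $N-K-1,\dotsc,0$, and the denominator becomes $\V(x_1,\dotsc,x_K)\prod_{k\le K}x_k^{N-K}$. These Taylor coefficients vanish in the rows $i\le K$ and form a unitriangular matrix in the other rows. The formula follows.
\end{proof}

\begin{theorem}\label{thm:mult}
Let $f=\sum_nM_1(n)Q_n$. Then $M_K=M^f_K$ for all $K$.
\end{theorem}

\begin{proof}
Let $Y_r$ be the coefficient of $\mathsf s_{(1^r)}$ extracted from the levels $2,\dotsc,r+1$, that is,
\[
 Y_r=[y_1^ry_2^{r-1}\dotsm y_r]\ \V(y_1,\dotsc,y_r)\,\Pi_2(y_1)\dotsm\Pi_{r+1}(y_r),\qquad Y_0=1.
\]
By \eqref{eq:average}, $U^\lambda_r[n]=\E_\lambda[\ind(\lambda^{(1)}=n)Y_r]$. The variable $Y_r$ is a finite linear combination of products $X_{2,j_1}\dotsm X_{r+1,j_r}$. By Proposition~\ref{prop:indep} it is integrable, and $\E[\ind(\lambda^{(1)}=n)Y_r]=M_1(n)\,\E[Y_r]$. So \eqref{eq:ergodic} shows that almost surely $U_r^{\lambda^{(N)}}\to\E[Y_r]\,f$ coefficientwise.

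Apply Lemma~\ref{lem:det} to $\lambda^{(N)}$. By \eqref{eq:x}, each coefficient of its right side is a polynomial in finitely many of the numbers $U_r^{\lambda^{(N)}}[n]$. We may therefore let $N\to\infty$, and we obtain
\[
 \V\cdot\sum_\mu M_K(\mu)S_\mu=\det\Big[\sum_{r=0}^{i-1}(-1)^r\,\E[Y_r]\,x_k^{K-i+r}f(x_k)\Big]=\det[x_k^{K-i}f(x_k)].
\]
The last step uses unitriangular row operations.
\end{proof}

\section{Totally positive series}\label{sec:tp}

In this section we identify the series $f$ with the function $F$ and prove Theorem~\ref{thm:general}.

\subsection{Removing poles}
Let $T=(T_{nk})_{n,k\ge0}$ be a tridiagonal matrix with bounded entries, such that $T_{n,n-1}>0$ and $T_{n,n+1}\ge0$.

\begin{definition}
A sequence $c=(c_n)_{n\ge0}$ is \emph{$T$-positive} if $\det[(T^{j-1}c)_{n_i}]_{i,j=1}^K\ge0$ for all $K\ge1$ and $n_1<\dotsb<n_K$.
\end{definition}

Let $c$ be $T$-positive. If $c_n>0$ and $c_{n+1}=0$, then $(Tc)_{n+1}>0$, and the $2\times2$ minors force $c_m=0$ for all $m>n$. So either $c$ has finite support, and we put $\rho(c)=\infty$, or $c_n>0$ for all large $n$. In the second case the ratio $(Tc)_n/c_n$ is nondecreasing for large $n$, and we let $\rho(c)\le\infty$ be its limit.

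The next lemma extends the argument of \cite{ASW} from Toeplitz matrices to our setting.

\begin{lemma}\label{lem:ASW}
Let $c$ be $T$-positive and $\rho=\rho(c)$. Let $\theta\ge1$ bound all $|T_{nk}|$ and also $\limsup c_n^{1/n}$.
\begin{enumerate}
\item If $\rho<\infty$, then $(P(T)c)_n/c_n\to P(\rho)$ for every polynomial $P$, and the sequence $(\rho-T)c$ is $T$-positive.
\item If $s>\theta^2$ and $\rho>\theta+2s$, then $c_n=O(s^{-n}\,T_{1,0}T_{2,1}\dotsm T_{n,n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $T+\theta$ is nonnegative. For large $n$, the ratio $((T+\theta)^{j+1}c)_n/c_n$ is therefore $((T+\theta)c)_n/c_n$ times a convex combination of the ratios $((T+\theta)^jc)_k/c_k$ with $|k-n|\le1$. The first claim follows by induction on $j$.

Take the minor with rows $n_1<\dotsb<n_K<n$, divide it by $c_n$ and let $n\to\infty$. Its last row becomes $(1,\rho,\dotsc,\rho^K)$. Column operations show that the limit equals $\det[(T^{j-1}(\rho-T)c)_{n_i}]$, which is therefore nonnegative.

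(2) We may assume that the support is infinite. For large $n$,
\[
 T_{n,n-1}c_{n-1}+T_{n,n+1}c_{n+1}\ge2sc_n.
\]
Suppose that $T_{n,n-1}c_{n-1}<sc_n$ for one such $n$. Then $c_{n+1}>(s/\theta)c_n$, and so $T_{n+1,n}c_n<sc_{n+1}$. Repeating this, we find that $c$ grows at least like $(s/\theta)^n$, contrary to $s/\theta>\theta$. Hence $sc_n\le T_{n,n-1}c_{n-1}$ for all large $n$.
\end{proof}

Starting from a $T$-positive sequence $c^{(0)}=c$ of at most exponential growth, define
\begin{equation}\label{eq:iterate}
 \rho_r=\rho(c^{(r-1)}),\qquad c^{(r)}=(\rho_r-T)c^{(r-1)},
\end{equation}
for as long as $\rho_r<\infty$. The same $\theta$ serves for all $c^{(r)}$. So if the process stops, or if the $\rho_r$ are unbounded, then for every $s>0$ there is $r$ with
\begin{equation}\label{eq:decay}
 c^{(r)}_n=O(s^{-n}\,T_{1,0}\dotsm T_{n,n-1}).
\end{equation}

\subsection{Expanding a function of Edrei's form}\label{sec:expand}
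For $u>0$ let $\cB_u$ be the Banach space of formal series with norm $\|g\|_u=\sum_n|g[n]|\,Q_n(u)$. Polynomials are dense in it. For $|y|\le u$ we have $|Q_n(y)|\le Q_n(u)$, so the evaluation $g\mapsto g(y)$ is continuous.

The operator $x+L$ has a nonnegative matrix, so $\|(x+L)Q_n\|_u=(u+L)Q_n(u)$ and its norm is $u+L$. Hence any function $H$ holomorphic near the disc $|y+L|\le L+u$ defines an operator $H(x)$ on $\cB_u$, by means of its Taylor series at $-L$. This functional calculus is multiplicative, and $(H(x)g)(y)=H(y)g(y)$ for $|y|\le u$.

In particular, $F\in\cE$ defines a series
\[
 \widehat F=F(x)Q_0\in\cB_u\qquad(\alpha_1u<1),
\]
which does not depend on $u$. We define $M^F$ to be $M^{\widehat F}$, as in \eqref{eq:Mf}. In the orthogonal case the Taylor series at $-L$ also converges uniformly on $\supp w$. Then $\widehat F$ is the orthogonal expansion of $F$, and this definition agrees with \eqref{eq:expansion}.

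\begin{proposition}\label{prop:identify}
For an extreme system, the series $f$ of Theorem~\ref{thm:mult} equals $\widehat F$, where $F$ is the function of Corollary~\ref{cor:edrei}.
\end{proposition}

\begin{proof}
Fix $0<u<1/\alpha_1$, with $1/0=\infty$. Since $\sum_nM_1(n)Q_n(u)=F(u)$, we have $f\in\cB_u$ and $f(y)=F(y)$ for $|y|\le u$.

Let $T$ be the matrix \eqref{eq:x} of multiplication by $x$, so that $T_{n,n-1}=p_{n-1}$. By Theorem~\ref{thm:mult} the coefficient sequence of $f$ is $T$-positive. Run the process \eqref{eq:iterate} and put $P_r(x)=\prod_{i\le r}(\rho_i-x)$.

The series $P_rf$ has nonnegative coefficients, so $P_r(y)F(y)\ge0$ for $0\le y<1/\alpha_1$. By induction on $r$, this gives $\rho_r\ge1/\alpha_1>u$. The derivative of $P_rF$ at $0$ is also nonnegative, which gives $\sum_{i\le r}1/\rho_i\le\varphi_1$. So the process stops or the $\rho_r$ are unbounded.

Fix $u'>u+2L$. By Lemma~\ref{lem:blocks}, $p_0\dotsm p_{n-1}Q_n(u')=f_n(u')\le(u'+L)^n$. Hence \eqref{eq:decay} provides $r$ such that $g=P_rf\in\cB_{u'}$. The function $H(y)=g(y)$ is holomorphic for $|y|<u'$, and $H=P_rF$ there by analytic continuation.

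We have $g=H(x)Q_0$ in $\cB_u$. Indeed, this identity is clear for polynomials $g$, and both sides depend continuously on $g\in\cB_{u'}$. Thus $P_r(x)f=P_r(x)\widehat F$. The operator $P_r(x)$ is invertible on $\cB_u$, since all $\rho_i>u$. So $f=\widehat F$.
\end{proof}

\begin{lemma}\label{lem:coherent}
If $F\in\cE$ and $M^F$ is nonnegative, then $M^F$ is a coherent system.
\end{lemma}

\begin{proof}
Let $\partial g=(g-g(0))/x$. By \eqref{eq:R}, this operator has the matrix $R$, and $\|\partial Q_n\|_u=(Q_n(u)-1)/u$. So it is bounded on $\cB_u$, and $\partial(xg)=g$.

Put $g_i=x^{K+1-i}\widehat F$ for $1\le i\le K+1$. Combine \eqref{eq:Lambda} and \eqref{eq:Mf} by the Cauchy--Binet formula, which converges absolutely. For $\mu\in\Y_K$ and $m_j=\mu_j+K-j$ this gives
\[
 (M^F_{K+1}\Lambda)(\mu)=Z_\mu\det\big[(\partial g_i)[m_1],\dotsc,(\partial g_i)[m_K],\,g_i(0)\big]_{i=1}^{K+1}.
\]
The last column is $(0,\dotsc,0,1)$, and $\partial g_i=x^{K-i}\widehat F$ for $i\le K$. So the right side is $M^F_K(\mu)$. Finally, $M^F_1$ has total mass $F(0)=1$.
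\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:mult} and Proposition~\ref{prop:identify}, every extreme system is of the form $M^F$ with $F\in\cE$. The function $F$ is recovered from $M^F_1$, since $\widehat F(y)=F(y)$ near $0$.

Conversely, let $M^F$ be nonnegative. It is coherent by Lemma~\ref{lem:coherent}, so it is the barycentre of a probability measure on the extreme systems $M^{F'}$. By \eqref{eq:Mf}, for small $y_1,y_2>0$,
\[
 \sum_\lambda M^F_2(\lambda)S_\lambda(y_1,y_2)=F(y_1)F(y_2),
\]
and likewise for each $F'$. All Taylor coefficients here are nonnegative, so we may compare them. The coefficients of $y_1^j$ and $y_1^jy_2^j$ show that the $j$-th Taylor coefficient of the random function $F'$ has mean $[y^j]F$ and variance zero. Thus $F'=F$ almost surely, and $M^F$ is extreme.
\end{proof}

\begin{remark}\label{rem:fail}
Theorem~\ref{thm:general} is false if $b=\sum_nb_n<\infty$. Since $s_{(1)}=x_1+\dotsb+x_N+\sum_{n<N}b_n$, the polynomials $1+(x_1+\dotsb+x_N)/b$ are convex combinations of $S_\varnothing$ and $S_{(1)}$. They define a coherent system. The coefficient of $x_1$ is positive and that of $x_1x_2$ is zero, so this system is not a mixture of multiplicative ones.
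\end{remark}

\section{Orthogonal polynomials}\label{sec:op}

It remains to decide which $M^F$ are nonnegative. Together with Lemma~\ref{lem:H} and Theorem~\ref{thm:general}, the following result proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:V}
Let $w$ have infinite compact support in $(-\infty,0]$, and let $F\in\cE$. Then $M^F$ is nonnegative if and only if $F$ satisfies \eqref{eq:V}.
\end{theorem}

\subsection{Connection matrices}
Below, a \emph{measure} is finite and positive and has infinite compact support. Write $f^\sigma_n$ for the monic orthogonal polynomials of a measure $\sigma$, and put $h_n^\sigma=\int(f_n^\sigma)^2d\sigma$. Define a lower unitriangular matrix $C(\sigma,\tau)$ by
\[
 f^\sigma_n=\sum_kC(\sigma,\tau)_{nk}\,f^\tau_k,\qquad\text{so that}\qquad
 C(\sigma,\tau)_{nk}=\frac1{h^\tau_k}\int f^\sigma_nf^\tau_k\,d\tau .
\]
An invertible lower triangular matrix is totally nonnegative as soon as its minors in initial columns are nonnegative \cite[Corollary~2.2]{And}. Hence $C(\sigma,\tau)$ is totally nonnegative if and only if
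\begin{equation}\label{eq:crit}
 \det\Big[\int x^{j-1}f^\sigma_{n_i}\,d\tau\Big]_{i,j=1}^K\ge0\qquad\text{for all $K$ and }n_1<\dotsb<n_K.
\end{equation}
By \eqref{eq:Mf}, the numbers $M^F_K(\mu)$ are positive multiples of the determinants \eqref{eq:crit} with $\sigma=w$ and $d\tau=F\,dw$. We also recall that the inverse of a totally nonnegative matrix becomes totally nonnegative when its entries are multiplied by $(-1)^{n-k}$.

\subsection{Sufficiency}
Let $\tau=(x-\zeta)\sigma$ with $\zeta\le\min\supp\sigma$. By orthogonality, $C(\sigma,\tau)$ is bidiagonal, with subdiagonal entries $h^\sigma_n/h^\tau_{n-1}>0$. So it is totally nonnegative.

Let $\tau=\sigma/(\rho-x)$ with $\rho>\max\supp\sigma$. Then $C(\tau,\sigma)$ is bidiagonal with negative subdiagonal entries. So its inverse $C(\sigma,\tau)$ is totally nonnegative.

Suppose that $F$ satisfies \eqref{eq:V}. On $\supp w$ it is the uniform limit of the functions
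\[
 F_m(x)=\Big(1-\frac{\gamma x}m\Big)^{-m}\prod_{i\le m}\frac{1+\beta_ix}{1-\alpha_ix}.
\]
Take $m$ so large that $F_m$ has all the zeros of $F$ in $[-L,0]$. Multiply $w$ by the factors $1+\beta_ix$ in the order $i=m,\dotsc,1$, and then by the remaining factors. When we reach a zero $\zeta=-1/\beta_i$, condition \eqref{eq:V} ensures that the finitely many points of $\supp w$ to the left of $\zeta$ have already been removed.

Thus every step is of one of the two kinds above. Therefore $C(w,F_mw)$ is a product of totally nonnegative matrices. The inequalities \eqref{eq:crit} pass to the limit, so $M^F$ is nonnegative.

\subsection{Necessity}
Suppose that $M^F$ is nonnegative. By Lemma~\ref{lem:coherent} it is coherent.

\emph{Step 1: $Fw$ is a measure.} No $a_n$ with $n\ge1$ vanishes. So by Section~\ref{sec:branching}, $\Lambda(\lambda,\mu)>0$ when $\mu$ is obtained by deleting the first two rows of $\lambda$. Hence $\varnothing\in\Y_K$ can be reached from every element of $\Y_{2K}$, and $M^F_K(\varnothing)>0$. This says that all Hankel determinants of $Fw$ are positive. Thus $\int P^2F\,dw>0$ for all nonzero polynomials $P$, and so $F\ge0$ on $\supp w$. Since $F$ has only finitely many zeros there, $Fw$ is a measure.

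\emph{Step 2: reflection.} Let $\nu$ and $\tau_0$ be the images of $Fw$ and $w$ under $x\mapsto t=-x$. They live on $[0,L]$. Since $C(w,Fw)$ is totally nonnegative, so is $C(\nu,\tau_0)$, which is its inverse with alternating signs.

Put $g_n=f_n^\nu$, and let $T$ be given by $tg_n=\sum_kT_{nk}g_k$. By \eqref{eq:crit}, the sequence $c_n=\int g_n\,d\tau_0$ is $T$-positive, and $|c_n|\le L^n$. Run the process \eqref{eq:iterate}. With $P_r(t)=\prod_{i\le r}(\rho_i-t)$ and $\tau_r=P_r\tau_0$, we have $c_n^{(r)}=\int g_n\,d\tau_r$.

\emph{Step 3: each $\tau_r$ is a measure, and}
\begin{equation}\label{eq:right}
 \supp\tau_{r-1}\cup\supp\nu\subset[0,\rho_r].
\end{equation}
Suppose by induction that $\tau=\tau_{r-1}$ is a measure. By \eqref{eq:crit}, $C(\nu,\tau)$ is totally nonnegative, so in particular $\int g_nf_k^\tau\,d\tau\ge0$. Lemma~\ref{lem:ASW}(1) gives
\[
 f^\tau_k(\rho_r)=\lim_{n\to\infty}\frac{\int g_nf^\tau_k\,d\tau}{\int g_n\,d\tau}\ge0\qquad\text{for all }k.
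\]
By the three-term recurrence, all these values are then strictly positive. By Sturm's theorem, no $f_k^\tau$ has a zero to the right of $\rho_r$. The same holds for each $g_n$, which is a nonnegative combination of the $f_k^\tau$. This proves \eqref{eq:right}, and it follows that $\tau_r$ is a measure.

\emph{Step 4: the process stops, or the $\rho_r$ are unbounded.} Let $\bar t$ be the mean of $\nu$, so that $g_1=t-\bar t$. Since $c_1^{(r)}\ge0$, the mean of $\tau_r$ is at least $\bar t$. Choose $t_1,t_2$ with $\min\supp\tau_0<t_1<t_2<\bar t$. By \eqref{eq:right}, every $\rho_i$ exceeds $\bar t$, and every factor of $P_r$ is nonnegative on $\supp\tau_r$. Hence
\[
 \frac{\tau_r([t_2,L])}{\tau_r([0,t_1])}\le\frac1{\tau_0([0,t_1])}\prod_{i\le r}\frac{\rho_i-t_2}{\rho_i-t_1}.
\]
If the $\rho_i$ formed an infinite bounded sequence, the right side would tend to $0$. The mean of $\tau_r$ would then eventually be less than $\bar t$, a contradiction.

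\emph{Step 5: the zeros of $F$.} Let $-\zeta$ be a zero of $F$, and take $s>2L+\zeta$. We have $T_{1,0}\dotsm T_{n,n-1}=h^\nu_n/h^\nu_0$ and $|g_n(t)|\le(|t|+L)^n$. So by \eqref{eq:decay} there is $r$ such that
\[
 H(t)=\sum_n\frac{c^{(r)}_n}{h^\nu_n}\,g_n(t)
\]
is holomorphic in the disc $|t|<s-L$. This disc contains $[0,L]$ and $\zeta$.

The signed measure $H\nu$ has the same moments as $\tau_r$, and both have compact support, so they coincide. Thus $H(t)F(-t)=P_r(t)$ on the infinite compact set $\supp\tau_0$, and hence throughout the disc. It follows that $\zeta$ is one of the $\rho_i$.

By \eqref{eq:right}, the support of $Fw$ contains no point to the left of $-\zeta$. Every point of $\supp w$ at which $F\ne0$ belongs to that support. This is condition \eqref{eq:V}, and Theorem~\ref{thm:V} is proved.\qed

\end{document}
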